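\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\eps{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Large self-similar solutions for the generalized fractional Korteweg-de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study self-similar solutions of
$$u_t+D^\alpha u_x+u^pu_x=0,\qquad 0<\alpha\le2,\quad p\in\N^*,\quad p>\alpha,$$
with prescribed homogeneous initial data. Small data always admit a smooth decaying profile. For $1\le\alpha\le2$ and $p\ge3$ we determine exactly when smallness can be removed: every datum admits such a profile unless $p=3$ and $\alpha\ge3/2$, in which case an open set of data admits no bounded profile. Large data are also treated for the modified Benjamin-Ono equation and for a range of $\alpha<1$.
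\end{abstract}

\section{Introduction}
This paper concerns the real valued solutions of
\begin{equation}\label{KdV}
u_t+D^\alpha u_x+u^pu_x=0,\qquad u(0)=\Phi ,
\end{equation}
where $D^\alpha$ has symbol $|\xi|^\alpha$, $0<\alpha\le2$, and $p>\alpha$ is an integer. Set
$$\gamma=\frac\alpha p,\qquad\beta=\frac1{\alpha+1},\qquad f(s)=\frac{s^{p+1}}{p+1}.$$
A solution which is invariant under $u\mapsto\rho^\gamma u(\rho^{\alpha+1}t,\rho x)$ reads
\begin{equation}\label{self}
u(t,x)=t^{-\beta\gamma}v(t^{-\beta}x),
\end{equation}
and its initial value has to be homogeneous:
\begin{equation}\label{Phi}
\Phi(x)=\omega_\pm|x|^{-\gamma}\quad\text{for }\pm x>0 .
\end{equation}
Thus $p>\alpha$ is the condition for $\Phi$ to be locally integrable. We write $|\omega|=\max|\omega_\pm|$. A \emph{bounded profile with datum $\Phi$} is a distributional solution $v\in L^\infty(\R)$ of
\begin{equation}\label{profile}
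(D^\alpha v+f(v))'=\beta(\gamma v+xv')
\end{equation}
such that \eqref{self} tends to $\Phi$ in $\mathcal S'(\R)$ as $t\to0$.

For the modified KdV equation, \eqref{profile} reduces to a Painlev\'e equation, see \cite{HM,DZ,CCV}. For $\alpha=2$ and $p\ge4$, families of profiles and their asymptotics were obtained by ODE methods in \cite{BW}, small homogeneous data are covered by \cite{MR}, and finite energy profiles for real $p$ slightly above $4$ were found in \cite{K}. The closest work is that of Molinet, Vento and Weissler \cite{MVW}. They construct a bounded continuous profile for \emph{small} $\Phi$ when $1<\alpha\le2$, $p\ge3$ and $p>\alpha/(\alpha-1)$, and prove its smoothness when $p>2\alpha/(\alpha-1)$. Their method does not reach $\alpha=1$. Correia, Pereira and Santos \cite{CPS} then constructed small profiles, with precise Fourier asymptotics, for $(\alpha,p)=(2,3)$ and $(1,2)$. We know of no earlier result for arbitrary prescribed $(\omega_-,\omega_+)$, nor of a large data or nonexistence result in the nonlocal case.

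We do not use dispersive estimates. We add a viscosity and apply the Leray-Schauder degree, as Jia and \v Sver\'ak \cite{JS} did for the Navier-Stokes equations; see \cite{KT,ZPKC} for energy versions of their method. Since \eqref{KdV} has no dissipation, the a priori bounds must have another source. They come from a pointwise Hamiltonian which is monotone in $x$, increasing or decreasing according to the sign of $2\alpha-p$. It is an extension-free form of the Hamiltonians used for fractional elliptic equations in \cite{CSM,CS,FLS}. We combine it with weights in the spirit of Kato's smoothing effect \cite{Ka} and with the blow-up method of \cite{GS}. Nonexistence follows from a quantitative inequality of Modica type \cite{Mo,CS}.

The results are the following.

\begin{theorem}\label{T1}
Let $0<\alpha\le2$, let $p>\alpha$ be an integer, and let $\Phi$ be given by \eqref{Phi}. Assume one of the following:
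\begin{enumerate}
\item[(a)] $p$ is even and $p\ge2\alpha$;
\item[(b)] $p$ is odd, $p>2\alpha$ and $\alpha>p/(p+2)$;
\item[(c)] $|\omega|$ is smaller than a constant depending on $\alpha$ and $p$.
\end{enumerate}
Then there is a profile $v\in C^\infty(\R)$ with datum $\Phi$ such that
$$|v(x)|\le C(1+|x|)^{-\kappa},\qquad\kappa=\min\Bigl(\frac\alpha p,\ \frac{\alpha+1}{2\alpha}-\frac1p\Bigr)>0 .$$
The function \eqref{self} is a classical solution of \eqref{KdV} for $t>0$, and it satisfies the Duhamel formula in the distributional form \eqref{duh}.
\end{theorem}

There is no restriction on the size of $\Phi$ in (a) and (b). These cases contain the generalized Benjamin-Ono equation for all $p\ge2$ and the generalized KdV equation for all $p\ge4$. The condition $\alpha>p/(p+2)$, which is energy subcriticality, is automatic for $\alpha\ge1$.

\begin{theorem}\label{T2}
Let $p=3$ and $3/2\le\alpha\le2$. There is $\omega_*>0$ such that, if $\omega_-<-\omega_*$ and $\omega_+$ is arbitrary, no bounded profile has datum $\Phi$.
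\end{theorem}

\begin{cor}
Let $1\le\alpha\le2$ and $p\ge3$. Every datum \eqref{Phi} admits a bounded profile if and only if $p\ge4$ or $\alpha<3/2$.
\end{cor}

The large data problem remains open for $p=2$, $1<\alpha<2$, and for $\alpha<1$ with $p$ odd and not as in (b). There we only prove (c). We make no claim of uniqueness.

We end with the behavior at infinity. A formal argument in \cite{MVW} suggests that $|x|^\gamma v(x)\to\omega_\pm$ as $x\to\pm\infty$. This is always true on the left, and on the right the threshold is $p=2\alpha$ (compare the asymptotics of \cite{BW,CPS}).

\begin{theorem}\label{T3}
Let $v$ be a bounded profile with datum $\Phi$.
\begin{enumerate}
\item[(i)] $v(x)=\Phi(x)+O(1/|x|)$ as $x\to-\infty$.
\item[(ii)] If $p>2\alpha$ and $v$ is the profile constructed in Theorem \ref{T1}, then $x^\gamma v(x)\to\omega_+$ as $x\to+\infty$. Hence $u(t,x)\to\Phi(x)$ for all $x\ne0$.
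\item[(iii)] If $p\le2\alpha$ and $\Phi\neq0$, then $x^\gamma v(x)$ does not tend to $\omega_+$ as $x\to+\infty$.
\end{enumerate}
\end{theorem}

\section{Notation and linear estimates}
\subsection{Notation}
The $L^q$ norm is $|\cdot|_q$ and $\jb x=(1+x^2)^{1/2}$. Implicit constants may depend on $\alpha$ and $p$. We set
$$F(s)=\frac{sf(s)}{p+2},\quad\alpha_1=\min(\alpha,1),\quad\zeta(y)=\jb y^{-1-\alpha},\quad\|v\|_*=\sup_x\jb x^\kappa|v(x)|.$$
Note that $\kappa=\gamma$ if $\gamma\le1/2$, while $1-2\kappa=(2\gamma-1)/\alpha>0$ if $\gamma>1/2$. A function $\phi\ge0$ is \emph{adapted to $(y_0,L)$}, where $L\ge1$, if it is supported in $[y_0-L,y_0+L]$ and $|\phi^{(j)}|\lesssim L^{-j}$ for $j\le2$. In that case $|D^\alpha\phi|\lesssim L^{-\alpha}\zeta((y-y_0)/L)$.

For $\alpha<2$ we have $D^\alpha q(y)={\rm p.v.}\int(q(y)-q(z))k(y-z)\,dz$ with $k(r)=c_\alpha|r|^{-1-\alpha}$. For $q$ smooth and bounded we define
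\begin{align*}
\Gamma[q](x)&=\frac12\int(q(x)-q(z))^2k(x-z)\,dz,\\
S[q](x)&=-\iint_{y<x<z}(q(y)-q(x))(q(z)-q(x))\,|k'(z-y)|\,dy\,dz .
\end{align*}
For $\alpha=2$ we put $\Gamma[q]=q'^2$ and $S[q]=q'^2/2$. In both cases $|S|\le\Gamma$. Therefore $S[q](x)$, like $D^\alpha q(x)$, is continuous for the convergence of $q$ in $C^2_{loc}\cap L^2(\zeta dy)$. The \emph{maximum principle} is the fact that $D^\alpha q\ge0$ at a global maximum of $q$.

\subsection{Linear estimates}
\begin{lemma}\label{Lreg}
Let $\mathcal A=aD^\alpha-b\partial_y$ with $a,b\ge0$ and $\max(a,b)=1$. Let $t\ge0$ and $0<s<\alpha_1$. Then, uniformly in $a,b$, and with $C^0$ read as $L^\infty$,
$$|q|_{C^{t+s}(-1,1)}\lesssim|\mathcal Aq|_{C^t(-2,2)}+\int\zeta|q| .$$
\end{lemma}
\begin{proof}
For $|\xi|\ge1$, the symbol $\sigma$ of $\mathcal A$ satisfies $|\sigma|\ge|\xi|^{\alpha_1}$ and $|\sigma^{(j)}|\lesssim|\sigma||\xi|^{-j}$. Let $\hat\chi\in C_c^\infty$ equal $1$ on $[-1,1]$. Then $(1-\hat\chi)/\sigma$ is uniformly a symbol of order $-\alpha_1$. Its kernel is thus $G_0+G_1$, where $G_1$ is bounded in $\mathcal S$, $G_0$ is supported in $[-\frac12,\frac12]$, and convolution with $G_0$ maps $C^t$ to $C^{t+s}$. Now $q=G_0*\mathcal Aq+(\chi+\mathcal AG_1)*q$, and all derivatives of $\chi+\mathcal AG_1$ are $O(\zeta)$.
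\end{proof}

\begin{lemma}\label{LS}
Let $q$ be smooth and bounded. Then $S[q]'=-q'D^\alpha q$ and, for $\phi$ adapted to $(y_0,L)$,
$$\Bigl|\int\phi\Bigl(S[q]-\frac{\alpha-1}2\Gamma[q]\Bigr)\Bigr|\lesssim L^{-\alpha}\int\zeta\Bigl(\frac{y-y_0}L\Bigr)q^2\,dy .$$
\end{lemma}
\begin{proof}
The case $\alpha=2$ is clear. Otherwise replace $k$ by $k_\delta=c_\alpha(r^2+\delta^2)^{-(1+\alpha)/2}$ and differentiate $S$. There are no boundary terms, and since $\int_r^\infty|k_\delta'|=k_\delta(r)$ the result is $q'(x)\int(q(z)-q(x))k_\delta(x-z)dz$. Letting $\delta\to0$ gives the first claim.

Next, $-2AB=(A-B)^2-A^2-B^2$ gives
$$S[q](x)=\frac{1+\alpha}2\iint_{y<x<z}(q(y)-q(z))^2\frac{k(z-y)}{z-y}\,dy\,dz-\Gamma[q](x).$$
Hence the integral to be estimated equals $\frac{1+\alpha}2\iint_{y<z}(q(y)-q(z))^2k(z-y)\,m(y,z)$, where
$$m(y,z)=\frac1{z-y}\int_y^z\phi-\frac{\phi(y)+\phi(z)}2 .$$
By scaling, let $y_0=0$ and $L=1$. We have $|m|\lesssim\min(1,|y-z|^2)$. If $|y|>2$, then $m=0$ for $|z-y|<|y|-1$, and $|m|\lesssim|z-y|^{-1}+\mathbf 1_{|z|\le1}$. So $\int|m|k\,dz\lesssim\zeta(y)$, and we conclude by the symmetry of $m$.
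\end{proof}

For $0\le\eps\le\nu\le1$ and $\nu>0$, let
$$\mathcal Lw=\gamma w+xw'-\nu D^\alpha w'+\eps w'',\qquad P(\xi)=i\nu\beta\xi|\xi|^\alpha+\eps\xi^2/2 .$$
Then $\widehat{\mathcal Lw}=-\xi\hat w'-(1-\gamma+\xi P')\hat w$, so a right inverse of $\mathcal L$ is given by
$$\widehat{Tg}(\xi)=-\int_0^1s^{-\gamma}e^{P(s\xi)-P(\xi)}\hat g(s\xi)\,ds .$$
Let $X=\{w\in H^3:xw'\in L^2\}$. Integrating $(xw^2)'$ shows that $|w|\lesssim|w|_X\jb x^{-1/2}$ and that $xw^2\to0$ at infinity.

\begin{lemma}\label{LT}
Let $\eps>0$. The operator $T\partial_x$ is bounded from $H^j$ to $H^{j+1}$ for $j\ge0$, and from $H^2$ to $X$. Moreover $|\widehat{Tg'}(\xi)|\le|\xi|^{1/2}|\hat g|_2$. If $\hat g$ is bounded and rapidly decreasing, so is $\widehat{Tg}$.
\end{lemma}
\begin{proof}
For $\xi>0$ we have $|\widehat{Tg'}(\xi)|\le\int_0^\xi e^{-\eps(\xi^2-\eta^2)/2}|\hat g(\eta)|d\eta$, and $\jb\xi^j\lesssim_\eps\jb\eta^je^{\eps(\xi^2-\eta^2)/4}$. The kernel $\jb\xi e^{-\eps(\xi^2-\eta^2)/4}\mathbf 1_{0<\eta<\xi}$ has bounded integrals in each variable, so Schur's test applies. The bound on $xw'$ follows from $\mathcal Lw=g'$. For the last claim, split the integral at $s=1/2$.
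\end{proof}

\section{Construction of the profile}
\subsection{The regularized equation}
Let $R^{\alpha+1}=\beta^\alpha/\nu$. Replacing $v$ by $R^{-1/p}v(Rx/\beta)$ turns \eqref{profile} into the case $\eps=0$ of
\begin{equation}\label{E}
\mathcal Lv=f(v)',
\end{equation}
and replaces the datum $\lim_{\rho\to\infty}\rho^\gamma v(\rho\,\cdot)$ by $\nu^{1/p}\Phi$. Large data thus become small, at the price of a small $\nu$. From now on we work with \eqref{E}.

\begin{lemma}\label{LW}
Let $v$ be a bounded solution of \eqref{E}. Then $v$ is smooth and
\begin{equation}\label{EW}
\nu D^\alpha v-\eps v'+f(v)-xv+W=0,\qquad W'=(1-\gamma)v .
\end{equation}
There is a unique $\Phi$ of the form \eqref{Phi} such that, uniformly in $\nu$ and $\eps$,
\begin{equation}\label{trace}
|W-x\Phi|_\infty\lesssim|v|_\infty+|v|_\infty^{p+1}.
\end{equation}
It is the datum of $v$: $\rho^\gamma v(\rho\,\cdot)-\Phi$ is the derivative of a function which is $O(\rho^{\gamma-1})$ in $L^\infty$. Finally, $H=\nu S[v]-F(v)+\frac x2v^2-Wv$ satisfies
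\begin{equation}\label{H'}
H'=(\gamma-\tfrac12)v^2-\eps v'^2 .
\end{equation}
\end{lemma}
\begin{proof}
Define $W$ by the first equation in \eqref{EW}. The second one is then \eqref{E}. Smoothness follows by iterating Lemma \ref{Lreg}, and \eqref{H'} follows from Lemma \ref{LS}.

Let $B$ be the right-hand side of \eqref{trace}, and let $\bar W,\bar v$ be the convolutions of $W,v$ with a fixed mollifier. Then $W=\bar W+O(B)$, $\bar W=x\bar v+O(B)$ and $\bar W'=(1-\gamma)\bar v$. Hence $(|x|^{\gamma-1}\bar W)'=O(B|x|^{\gamma-2})$. Integrating from $x$ to $\pm\infty$ gives \eqref{trace}. It remains to differentiate $\rho^{\gamma-1}W(\rho x)-x\Phi(x)$.
\end{proof}

Let $V$ be the product of $\Phi$ with a fixed smooth function equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Put $\Psi=f(V)'-\mathcal LV$. Since $\gamma V+xV'$ has compact support and $\gamma\le\alpha$, for $|\omega|\le1$ we have
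\begin{equation}\label{Psi}
|V'|+|\Psi^{(j)}|\lesssim_j|\omega|\jb x^{-1-\gamma}.
\end{equation}
For $\eps>0$, we call \emph{regularized profile} a function $v=V+w$, where $w\in X$ solves
\begin{equation}\label{fix}
w=\mathcal F_\Phi(w):=T\Psi+T\partial_x\bigl(f(V+w)-f(V)\bigr).
\end{equation}
It solves \eqref{E}. By Lemma \ref{LT}, $w\in H^\infty$ and $\hat w$ is bounded near $0$. So $\rho^\gamma w(\rho\,\cdot)\to0$ in $\mathcal S'$, and the datum of $v$ is $\Phi$. Note also that the supremum defining $\|v\|_*$ is attained as soon as $\|v\|_*>|\omega|$.

\subsection{Pohozaev identities and blow-up}
All our rescalings lead to equations of the form
\begin{equation}\label{G}
aD^\alpha q-bq'+\lambda f(q)-cq+W=0,\qquad H:=aS[q]-\lambda F(q)+\tfrac c2q^2-Wq,
\end{equation}
with constants $a,b,\lambda\in[0,1]$ and continuous functions $c,W$.

Iterating Lemma \ref{Lreg} gives the following \emph{compactness principle}. Let $q_n$ solve \eqref{G}, with $\max(a_n,b_n)$ bounded from below, $c_n$ affine with bounded coefficients, $W_n(0)$ bounded, and $W_n'$ a bounded constant multiple of $q_n$. Assume that $(q_n)$ is locally bounded and that $(\zeta q_n^2)$ is tight in $L^1$. Then a subsequence converges in $C^\infty_{loc}\cap L^2(\zeta dy)$, and both the equation and $H$ pass to the limit.

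\begin{lemma}\label{LP}
Let $q$ be a smooth bounded solution of \eqref{G}, let $\phi$ be adapted to $(y_0,L)$, and set $E=(a+b)L^{-\alpha_1}\int\zeta(\frac{y-y_0}L)q^2$. For $|\theta|\le1$,
\begin{multline}\label{P1}
\int\phi H=\int\phi\Bigl[\bigl(\tfrac{\alpha-1}2+\theta\bigr)a\Gamma[q]+(\theta(p+2)-1)\lambda F(q)\\+(\tfrac12-\theta)cq^2-(1-\theta)Wq\Bigr]+O(E).
\end{multline}
Moreover
\begin{equation}\label{P2}
\lambda\int\phi|q|^{p+2}\lesssim\int\phi\bigl(a\Gamma[q]+|c|q^2+|Wq|\bigr)+E .
\end{equation}
\end{lemma}
\begin{proof}
We have $qD^\alpha q=\Gamma[q]+\frac12D^\alpha(q^2)$. Testing \eqref{G} with $\phi q$ therefore gives
$$\int\phi\,\bigl(a\Gamma[q]+(p+2)\lambda F(q)-cq^2+Wq\bigr)=O(E).$$
With Lemma \ref{LS} this proves \eqref{P1}. It also proves \eqref{P2} for even $p$. For odd $p$, test with $\phi|q|$ and use $\bigl||q|D^\alpha q-\frac12D^\alpha(q|q|)\bigr|\le\Gamma[q]$, which follows from Taylor's formula.
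\end{proof}

If $p$ is even or $\lambda=0$, choose $\theta$ with $\max(\frac{1-\alpha}2,\frac1{p+2})<\theta<\frac12$. If $p$ is odd, $\lambda>0$ and $\alpha>p/(p+2)$, choose $\theta=1/(p+2)$. In these cases $a_0=\frac{\alpha-1}2+\theta$ and $b_0=\frac12-\theta$ are positive, and
\begin{equation}\label{P3}
\int\phi H\ge\int\phi\bigl(a_0a\Gamma[q]+b_0cq^2-(1-\theta)Wq\bigr)-CE .
\end{equation}

\begin{lemma}\label{Liou}
Let $q$ be a smooth bounded solution of \eqref{G} with $W=0$, $c\ge0$ constant and $H\le0$. Then $q=0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $c>0$, and $p$ is even or $\lambda=0$;
\item[(ii)] $c+\lambda>0$ and $\alpha>p/(p+2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mu=\sup_{y_0}L^{-1}\int_{|y-y_0|<L/2}q^2$, and take $\phi=1$ for $|y-y_0|\le L/2$. By \eqref{P3}, $\int\phi(a\Gamma[q]+cq^2)\lesssim E\lesssim L^{1-\alpha_1}\mu$. If $c>0$, this gives $\mu\lesssim L^{-\alpha_1}\mu$, so $\mu=0$ for large $L$. If $c=0$, then \eqref{P2} gives $\int\phi|q|^{p+2}\lesssim L^{1-\alpha_1}\mu$, and $\mu^{p/2}\lesssim L^{-\alpha_1}$ by H\"older's inequality. Hence $\int\phi|q|^{p+2}\lesssim L^{1-\alpha_1(p+2)/p}\to0$ as $L\to\infty$.
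\end{proof}

\begin{lemma}\label{Lblow}
Let $v_n\neq0$ be regularized profiles with parameters $\nu_n,\eps_n$, such that $\|v_n\|_*$ is attained at $x_n$. Put $m_n=|v_n(x_n)|$ and $\Lambda_n=\max(m_n^p,|x_n|)$. Assume that $\inf\Lambda_n>0$, $\nu_n/\Lambda_n\to0$ and $W_n(x_n)=o(\Lambda_nm_n)$. Along a subsequence, $m_n^p/\Lambda_n\to\lambda$, $x_n/\Lambda_n\to c$, and the following holds.
\begin{enumerate}
\item[(i)] $|v_n|\ge m_n/2$ on an interval centered at $x_n$ of length $\sim(\nu_n/\Lambda_n)^{1/\alpha}$.
\item[(ii)] If $p$ is even or $\lambda=0$, then $c>0$.
\item[(iii)] If $H_n\le o(\Lambda_nm_n^2)$ on $[x_n-1,x_n+1]$, then $p$ is odd and $\lambda>0$. If in addition $\alpha>p/(p+2)$, then $c<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell_n=\max((\nu_n/\Lambda_n)^{1/\alpha},\eps_n/\Lambda_n)$, which tends to $0$, and $q_n(y)=v_n(x_n+\ell_ny)/m_n$. Then $q_n$ solves \eqref{G} with $\max(a_n,b_n)=1$, $\lambda_n=m_n^p/\Lambda_n$ and $c_n=(x_n+\ell_ny)/\Lambda_n$. The functions $W_n$ and $H_n$ are divided by $\Lambda_nm_n$ and $\Lambda_nm_n^2$ respectively.

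We have $|q_n(y)|\le(\jb{x_n}/\jb{x_n+\ell_ny})^\kappa$, and this bound tends to $1$ locally uniformly. It is $O(1)$ unless $|x_n|\ge1$ and $|x_n+\ell_ny|\le|x_n|/2$. Since $2\kappa\le1$, the latter region contributes $O((\ell_n/|x_n|)^\alpha\log(2+|x_n|))=o(1)$ to $\int\zeta q_n^2$. So the compactness principle applies. The limit $q$ solves \eqref{G} with $W=0$, $\max(\lambda,|c|)=1$ and $|q|\le1=|q(0)|$. This gives (i). The maximum principle at $y=0$ gives $\lambda q(0)^p\le(p+1)c$, whence (ii). Finally (iii) follows from (ii) and Lemma \ref{Liou}.
\end{proof}

\subsection{A priori estimates}
Let $v=V+w$ be a regularized profile, and set
$$\tilde f=f(V+w)-f(V),\qquad\tilde F=F(V+w)-F(V)-f(V)w,$$
and $Z=W-xV+\nu D^\alpha V-\eps V'+f(V)$. Then
\begin{equation}\label{Ew}
\nu D^\alpha w-\eps w'+\tilde f-xw+Z=0,\qquad Z'=(1-\gamma)w+\Psi .
\end{equation}
In particular $|Z(x)-Z(0)|\lesssim(|w|_2+|\Psi|_2)|x|^{1/2}$. The function $K=\nu S[w]-\tilde F+\frac x2w^2-Zw$ thus tends to $0$ at $\pm\infty$, and
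\begin{equation}\label{K'}
K'=-(\tfrac12-\gamma)w^2-\eps w'^2-\Psi w-V'(\tilde f-f'(V)w).
\end{equation}

\begin{pro}\label{PA}
Assume that $p>2\alpha$, and that $p$ is even or $\alpha>p/(p+2)$. There is $\omega_1>0$, independent of $\nu$ and $\eps$, with the following property. Every regularized profile with $|\omega|\le\omega_1$ and $|w|_2\le1$ satisfies $|w|_2\le1/2$ and $\|v\|_*\le C(\nu)$.
\end{pro}
\begin{proof}
\emph{Step 1. A weighted inequality.} Let $\psi>0$ be bounded, and assume that $\phi=-\psi'$ is $O(\jb x^{-1-\delta})$ for some $\delta>0$. Assume also that, with fixed constants,
\begin{equation}\label{wt}
\psi\lesssim\jb x,\qquad\psi\jb x^{-1-\gamma}\lesssim\phi,\qquad|\phi^{(j)}|\lesssim\jb x^{-j}\quad(j\le2).
\end{equation}
Put $Q=\int\phi|w|^{p+2}$. Equation \eqref{Ew} has the form \eqref{G}, with $Z+\tilde f-f(w)$ in the role of $W$, and
$$|(\tilde f-f(w))w|+|\tilde F-F(w)|\lesssim|\omega|(w^2+|w|^{p+2}).$$
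Split $\phi$ into pieces adapted to $(0,2^j)$. The corresponding errors $E$ add up to $O(|w|_2^2)=O(1)$. So, for small $|\omega|$, \eqref{P3} and \eqref{P2} give
\begin{align*}
\int\phi K&\ge\int\phi\bigl(a_0\nu\Gamma[w]+b_0xw^2-(1-\theta)Zw\bigr)-C|\omega|Q-C,\\
Q&\lesssim\int\phi\bigl(\nu\Gamma[w]+|x|w^2+|Zw|\bigr)+1 .
\end{align*}
On the other hand, by \eqref{K'}, \eqref{Psi} and \eqref{wt},
$$\int\phi K=\int\psi K'\le-(\tfrac12-\gamma)\int\psi w^2+C|\omega|\Bigl(1+\int\psi w^2+Q\Bigr).$$
Hence, for small $\eta>0$ and $|\omega|\ll\eta$,
\begin{multline}\label{main}
(\tfrac12-\gamma-\eta)\int\psi w^2+\eta Q+b_0\int\phi xw^2-(1-\theta)\int\phi Zw\\
\le C\eta\int\phi\bigl(|x|w^2+|Zw|\bigr)+C .
\end{multline}

\emph{Step 2. The $L^2$ bound.} Take $\phi=\jb x^{-1-\gamma}$ and $\psi=\int_x^\infty\phi$. Then $\int\phi|x|w^2\le1$ and $\int\phi|Zw|\lesssim1+|Z(0)|$. Testing \eqref{Ew} with a bump function gives $|Z(0)|\lesssim1+Q^{(p+1)/(p+2)}$. So \eqref{main}, with $\eta$ fixed, yields $Q\lesssim1$, and then $|Z|\lesssim\jb x^{1/2}$. Integrating \eqref{K'} over $\R$, we obtain
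$$(\tfrac12-\gamma)|w|_2^2+\eps|w'|_2^2\lesssim|\omega| .$$
This proves that $|w|_2\le1/2$ if $\omega_1$ is small. Moreover \eqref{P1}, with $\theta=\frac{1-\alpha}2$, bounds an average of $H$ over $[-1,1]$. Using \eqref{H'} and the definition of $Z$, we get
\begin{equation}\label{WH}
|W|\lesssim\jb x^{1-\gamma},\qquad|H|\lesssim\jb x^{1-2\gamma}.
\end{equation}

\emph{Step 3. Decay on the left for odd $p$.} Here $\alpha>p/(p+2)$, that is, $1-2\gamma<\alpha$, and $b_0=\frac p{2(p+2)}$. We can therefore fix $\sigma$ with
$$\frac{1-2\gamma}\alpha<\sigma<1,\qquad b_0\sigma<\frac12-\gamma .$$
For $N\ge1$, let $t=\jb x-x$ and $\psi=(t^{-\gamma}+N^{-1})^{-\sigma/\gamma}$. Then $\phi=e\psi/\jb x$, where $e=\sigma/(1+t^\gamma/N)$ is increasing and $\jb x^{-\gamma}\lesssim e\le\sigma$. So \eqref{wt} holds uniformly in $N$, and $|x|\phi\le\sigma\psi$. Also $|\phi'|\lesssim\phi/\jb x$, and
$$\frac{\phi'}\phi=\frac{e'}e-\frac e{\jb x}-\frac x{\jb x^2}\ge\frac{1-\sigma}{2\jb x}\qquad\text{for }x\le-x_*,$$
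with $x_*$ independent of $N$.

Let $I=\int\phi Z^2/\jb x$. The part of $I$ over $x\ge-x_*$ is $O(1)$, and $\int\phi\jb x\Psi^2\lesssim1$. By \eqref{Ew} and the Cauchy-Schwarz inequality,
$$-(1-\gamma)\int\phi Zw=\frac12\int\phi'Z^2+\int\phi Z\Psi\ge c_1I-C$$
with $c_1>0$. Since $\int\phi|Zw|\le I+\int\psi w^2$, \eqref{main} gives $(\frac12-\gamma-b_0\sigma-C\eta)\int\psi w^2\le C$ for small $\eta$. Letting $N\to\infty$,
\begin{equation}\label{left}
\int_{-\infty}^0|x|^\sigma w^2\lesssim1 .
\end{equation}

\emph{Step 4. The pointwise bound.} Suppose that $\|v_n\|_*\to\infty$ with $\nu$ fixed. In the notation of Lemma \ref{Lblow}, $m_n=\|v_n\|_*\jb{x_n}^{-\gamma}$, so $\Lambda_n\to\infty$. By \eqref{WH}, all the hypotheses of that lemma hold, including that of (iii). Hence $p$ is odd and $-x_n\sim m_n^p\to\infty$. By (i),
$$\int_{-\infty}^0|x|^\sigma w_n^2\gtrsim_\nu|x_n|^{\sigma+2/p-1/\alpha}\to\infty,$$
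which contradicts \eqref{left}.
\end{proof}

\begin{pro}\label{PB}
Assume that $p=2\alpha$ is even. There is $\nu_0>0$ such that no regularized profile with $\nu\le\nu_0$ and $|\omega|\le\nu_0$ satisfies $\|v\|_*=1$.
\end{pro}
\begin{proof}
Suppose that $\|v_n\|_*=1$, $\nu_n\to0$ and $\omega_n\to0$. Here $\gamma=\kappa=1/2$. As $x\to-\infty$, we have $S[v_n]\to0$, and both $xv_n^2$ and $W_nv_n$ tend to $-\omega_{n,-}^2$. So \eqref{H'} gives $H_n\le\omega_{n,-}^2/2=o(1)$ on $\R$. By \eqref{trace},
\begin{equation}\label{Wn}
|W_n|\le|\omega_n||x|^{1/2}+C .
\end{equation}
Along a subsequence, $W_n\to W_\infty$ locally uniformly, while $v_n\rightharpoonup\bar v$ and $f(v_n)\rightharpoonup\bar f$ weakly-$*$. The function $W_\infty$ is bounded, $W_\infty=x\bar v-\bar f$ and $2W_\infty'=\bar v$. Since $|\bar f|\le\jb x^{-1}$, we get $(|x|^{-1/2}W_\infty)'=O(|x|^{-5/2})$. Thus $W_\infty\to0$ at infinity.

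Apply \eqref{P1} with $\theta=1/2$ and with $\phi$ adapted to $(0,L)$ and equal to $1$ on $[-L/2,L/2]$. As $W_nv_n=(W_n^2)'$ and $E=O_L(\nu_n)$,
$$\limsup_n\ p\int\phi F(v_n)\le\int|\phi'|W_\infty^2 .$$
The right-hand side tends to $0$ as $L\to\infty$. So $v_n\to0$ in $L^{p+2}_{loc}$, and $W_\infty=0$. With \eqref{Wn}, this shows that $\sup_x\jb x^{-1/2}|W_n|\to0$. Since $m_n=\jb{x_n}^{-1/2}$ and $\Lambda_n\gtrsim\jb{x_n}$, Lemma \ref{Lblow}(iii) applies and contradicts the parity of $p$.
\end{proof}

\begin{pro}\label{PC}
Let $p>\alpha$ and $\nu=1$. There are $M_0,C_0>0$ such that every regularized profile with $\|v\|_*\le M_0$ satisfies $\|v\|_*\le C_0|\omega|$.
\end{pro}
\begin{proof}
Otherwise there is a sequence with $M_n=\|v_n\|_*\to0$ and $|\omega_n|/M_n\to0$. By \eqref{trace}, $|W_n|/M_n\le o(1)|x|^{1-\gamma}+C$. By compactness, a subsequence of $v_n/M_n$ converges to a solution $q$ of $\mathcal Lq=0$ which decays at infinity and has datum $0$. On $\pm\xi>0$ we have $\hat q=C_\pm|\xi|^{\gamma-1}e^{-P}$, and $C_\pm=0$ since the datum vanishes. So $q$ is a polynomial, and $q=0$.

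Consequently $v_n/M_n$, $W_n/M_n$ and $H_n/M_n^2$ tend to $0$ locally uniformly, and $|x_n|\to\infty$. Lemma \ref{Lblow} applies with $\lambda=0$, so $x_n\to+\infty$. It will contradict (iii) of that lemma if we show that
\begin{equation}\label{goal}
H_n(x)\le o(1)M_n^2\jb x^{s}\quad\text{uniformly for }x\ge0,\qquad s=1-2\kappa .
\end{equation}
For $\gamma\le1/2$ this is clear, as $H_n$ is nonincreasing.

Let $\gamma>1/2$, so that $s=(2\gamma-1)/\alpha>0$ and $\kappa<\gamma$. Fix a smooth $\chi\ge0$ supported in $[1,2]$ with integral $1$, and write $\overline g(r)=\int\chi(y)g(ry)dy$. By \eqref{P1} with $\theta=\frac{1-\alpha}2$, for $r\ge1$,
$$\overline{H_n}=\frac\alpha2\,\overline{xv_n^2}+O(e_n),\qquad e_n(r)=\overline{|F(v_n)|+|W_nv_n|}+r^{-1}\int\zeta(x/r)v_n^2\,dx .$$
The quotient $e_n(r)/(M_n^2r^s)$ is $O(r^{\kappa-\gamma})$, and it tends to $0$ locally uniformly. So it tends to $0$ uniformly and in $L^1(dr/r)$. By \eqref{H'},
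$$r\,\overline{H_n}{}'\le(\gamma-\tfrac12)\overline{xv_n^2}=s\overline{H_n}+O(e_n).$$
Integrating, we find $\overline{H_n}\le o(1)M_n^2r^s$, and then $\overline{xv_n^2}\le o(1)M_n^2r^s$. Summing over a geometric sequence of $r$ gives $\int_0^xv_n^2\le o(1)M_n^2\jb x^s$. Now \eqref{goal} follows from \eqref{H'}.
\end{proof}

\section{Proof of Theorem \ref{T1}}
In cases (a) and (b), fix $\nu$ so small that the rescaled datum, still called $\Phi$, and $\nu$ itself satisfy the smallness conditions of Proposition \ref{PA} or \ref{PB}. In case (c), take $\nu=1$ and $|\omega|<\min(1,M_0/C_0)$. Let $0<\eps\le\nu$.

On bounded subsets of $[0,1]\times X$, the function $\tilde f=f(\tau V+w)-f(\tau V)$ is bounded in $H^3$ and $|\tilde f|\lesssim\jb x^{-\kappa}|w|$. So $(\tau,w)\mapsto\tilde f$ is continuous and compact with values in $H^2$. By Lemma \ref{LT}, $(\tau,w)\mapsto\mathcal F_{\tau\Phi}(w)$ is continuous and compact with values in $X$.

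Let $\Omega$ be the relatively open subset of $[0,1]\times X$ defined by
$$|w|_2<1,\qquad\|\tau V+w\|_*<1\qquad\text{or}\qquad\|\tau V+w\|_*<M_0,$$
according to whether we use Proposition \ref{PA}, \ref{PB} or \ref{PC}. These propositions show that there is no fixed point on $\partial\Omega$, and that the fixed points in $\Omega$ satisfy $\|\tau V+w\|_*\le C$, with $C$ independent of $\eps$.

For such a fixed point, $|\tilde f|\lesssim\jb x^{-\kappa}|w|$ and $|w|_\infty\lesssim1$, so $|\tilde f|_2\le\eta|w|_2+C_\eta$ for every $\eta>0$. Lemma \ref{LT} then bounds $w$ successively in $H^1$, $H^2$ and $X$, for fixed $\eps$. We may thus intersect $\Omega$ with a large ball.

For $\tau=0$ the only fixed point in $\Omega$ is $w=0$. This follows by integrating \eqref{K'} in cases (a) and (b), and from Proposition \ref{PC} in case (c). Its index is $1$, because $|\mathcal F_0(w)|_X=O(|w|_X^2)$. By the homotopy invariance of the Leray-Schauder degree, $\mathcal F_\Phi$ has a fixed point.

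We thus have regularized profiles $v_\eps$ with datum $\Phi$ and $\|v_\eps\|_*\le C$. By the compactness principle, a subsequence converges, as $\eps\to0$, to a smooth solution $v$ of \eqref{E} with $\eps=0$ and $\|v\|_*\le C$. Estimate \eqref{trace} passes to the limit, so the datum of $v$ is $\Phi$. Undoing the scaling gives the required profile.

It remains to check the Duhamel formula. Let $A_\alpha(t)=e^{-tD^\alpha\partial_x}$, $\varphi\in\mathcal S$ and $\varphi_s=A_\alpha(s-t)\varphi$. The functions $\varphi_s$, $\partial_s\varphi_s$ and their $x$-derivatives have Fourier transforms in $W^{2,1}$. They are therefore $O(\jb x^{-2})$, and $\varphi_s$ is an admissible test function. Hence $\frac d{ds}(u(s),\varphi_s)=(f(u(s)),\partial_x\varphi_s)$ for $s>0$. Now $|f(u(s))|_\infty\lesssim s^{-(\alpha+\gamma)/(\alpha+1)}$ is integrable at $0$, and $(u(s),\varphi_s)\to(\Phi,\varphi_0)$ by Lemma \ref{LW}. We conclude that
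\begin{equation}\label{duh}
(u(t),\varphi)=(\Phi,A_\alpha(-t)\varphi)+\int_0^t\bigl(f(u(s)),\partial_xA_\alpha(s-t)\varphi\bigr)\,ds ,
\end{equation}
with an absolutely convergent integral. \qed

\section{Proof of Theorem \ref{T2}}
In this section $\nu=1$ and $\eps=0$. The following lemma holds for all $\alpha$ and $p>\alpha$.

\begin{lemma}\label{Lend}
Let $v$ be a bounded solution of \eqref{E} with datum $\Phi$.
\begin{enumerate}
\item[(i)] $v=\Phi+O(1/|x|)$ as $x\to-\infty$. In particular $|x|^\gamma v\to\omega_-$.
\item[(ii)] Let $\gamma\ge1/2$, and assume that $|x|^\gamma v\to\omega_\pm$ at one of the ends $\pm\infty$. Then $H(\pm\infty)$ equals $\mp\omega_\pm^2/2$ if $\gamma=1/2$, and $0$ if $\gamma>1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w=v-V$. By \eqref{EW} and \eqref{trace}, $D^\alpha w-xw$ is bounded. Let $\chi\ge0$ be smooth, with $\chi(0)=0$ and $\chi=2|w|_\infty+1$ outside $]-1,1[$. For $x_0\le-2$, the function $\pm w-\chi(\cdot-x_0)$ attains its maximum at some $x_1$ with $|x_1-x_0|<1$. The maximum principle gives $\pm w(x_0)\le\pm w(x_1)\le C/|x_1|$, which is (i).

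In (ii), $xv^2$ and $Wv$ have the same limit $l$, equal to $\pm\omega_\pm^2$ if $\gamma=1/2$ and to $0$ otherwise. By \eqref{P1} with $\theta=\frac{1-\alpha}2$, smooth averages of $H$ over $\pm[r,2r]$ tend to $-l/2$. This suffices, since $H$ is monotone.
\end{proof}

Now let $p=3$ and $3/2\le\alpha\le2$, so that $1/2\le\gamma\le2/3$. Let $v$ be a bounded solution of \eqref{E} with $\omega_-<0$. We show that $|\omega_-|\lesssim1$. All constants below are independent of $v$. By Lemma \ref{Lend} and \eqref{H'},
\begin{equation}\label{Hpos}
H\equiv\frac{\omega_-^2}2\quad\text{if }\gamma=\frac12,\qquad H(x)=(\gamma-\tfrac12)\int_{-\infty}^xv^2\quad\text{if }\gamma>\frac12 .
\end{equation}

\emph{Step 1. A point where $W$ is small.} Test \eqref{EW} with $\zeta$. We have $|D^\alpha\zeta|\lesssim\zeta$ and $\int\zeta|W-W(0)|\lesssim\int\zeta\jb x|v|$. So
$$\frac14\int\zeta v^4+W(0)\int\zeta\le C\int\zeta\jb x|v|\le\frac14\int\zeta v^4+C\int\zeta\jb x^{4/3}.$$
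The last integral is finite since $\alpha>4/3$. Thus $W(0)\le C$. As $\omega_-<0$, \eqref{trace} shows that $W\to+\infty$ at $-\infty$. Let $x_0$ be a zero of $W$ in $]-\infty,0]$ if there is one, and $x_0=0$ otherwise. In both cases $|W(x_0)|\lesssim1$. Put $R=1+|x_0|$.

\emph{Step 2. A universal bound.} We claim that
\begin{equation}\label{univ}
|v(x)|\lesssim(R+|x|)^{1/3}.
\end{equation}
Let $M$ be the maximum of $|v|/(R+|x|)^{1/3}$, attained at $x_1$, and let $m=|v(x_1)|$. Suppose that $M\to\infty$ along a sequence of solutions. Integrating $W'$ from $x_0$ gives $|W(x_1)|\lesssim1+M(R+|x_1|)^{4/3}=o(m^4)$, and $|x_1|=o(m^3)$. The functions $v(x_1+m^{-3/\alpha}y)/m$ are $O(\jb y^{1/3})$, and $2/3<\alpha$. By compactness they converge to a solution of $D^\alpha q+q^4/4=0$ with $|q|\le1=|q(0)|$. Testing with a function adapted to $(0,L)$ gives $\int_{|y|<L/2}q^4\lesssim L^{1-\alpha}\to0$, a contradiction.

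\emph{Step 3. An inequality of Modica type.} We claim that
\begin{equation}\label{mod}
H(x_1)\lesssim R^{1-2\gamma}\quad\text{for some }x_1\ge-2R .
\end{equation}
If $R$ stays bounded, then \eqref{univ} and Lemma \ref{Lreg} bound $H(0)$. So we may assume that $R$ is large, and then $W(x_0)=0$. Below, $o(1)$ refers to $R\to\infty$. Set
$$h=|x_0|^{-1-1/\alpha},\quad\eta=h^{\alpha/3},\quad Y=\eta/h,\quad q(y)=|x_0|^{-1/3}v(x_0+|x_0|^{-1/\alpha}y).$$
Then $|q|\lesssim(1+h|y|)^{1/3}$ and
\begin{equation}\label{Eq}
D^\alpha q+\tfrac14q^4+(1-hy)q+\tilde W=0,\qquad|\tilde W|\lesssim h|y|\quad\text{for }h|y|\le1 .
\end{equation}
The rescaled Hamiltonian is
$$\tilde H=|x_0|^{-5/3}H=S[q]-\tfrac1{20}q^5-\tfrac12(1-hy)q^2-\tilde Wq .$$
As $|x_0|^{5/3}\eta^2=|x_0|^{1-2\gamma}$, it is enough to find $y_1\in[-Y,Y]$ with $\tilde H(y_1)\lesssim\eta^2$.

We first bound $q$ from above. Let $h|y_*|\le1/4$. For a large constant $A$, the function $q(y)-A(\jb{(y-y_*)/Y}^{1/2}-1)$ attains its maximum within distance $Y$ of $y_*$. At that point $D^\alpha q\ge-CY^{-\alpha}\ge-C\eta$, where we used $\alpha\le2$. So \eqref{Eq} gives $q(y_*)\le C(\eta+h|y_*|)$. With $\vartheta(s)=\min(s,s^{1/3})$, we obtain
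\begin{equation}\label{up}
q(y)\le C_1\bigl(\eta+\vartheta(h|y|)\bigr),\qquad y\in\R .
\end{equation}

Next we select $y_1$. On $[-Y,Y]$, the function $U=(2C_1+1)\eta-q$ satisfies $\eta\le U\lesssim1$. Let $\tau=h^t$, where $\frac13<t<1-\frac\alpha3$ if $\alpha<2$, and $t=\frac16$ if $\alpha=2$. Let $y_1$ minimize $Ue^{\tau\jb y}$ on $[-Y,Y]$, and put $m=U(y_1)$. Comparison with $y=0$ gives $|y_1|\lesssim\tau^{-1}\log(1/h)=o(Y)$. Also $\eta\le m\lesssim1$ and $m=-q(y_1)+O(\eta)$. For $|r|\le Y/2$, minimality and $1-e^{-s}\le\min(1,s)$ give
\begin{equation}\label{touch}
q(y_1+r)-q(y_1)\le m\min\bigl(1,\tau(\jb{y_1+r}-\jb{y_1})\bigr).
\end{equation}
We show that
\begin{equation}\label{two}
D^\alpha q(y_1)\ge-o(1),\qquad S[q](y_1)\le o(m^2).
\end{equation}
For $\alpha=2$ this is immediate, since \eqref{touch} gives $|q'(y_1)|\le m\tau$ and $q''(y_1)\le m\tau$.

Let $\alpha<2$, and put $\mu(r)=m\min(1,\tau|r|)+\vartheta(h|r|)$. This function is increasing and concave on $\R_+$, and $\mu(r)\le2m\tau|r|$ because $h\le\eta\tau$. Define $g(r)=m\tau(ry_1/\jb{y_1}+r^2)$ for $|r|\le1$, and $g=C\mu$ for $|r|>1$. By \eqref{touch} and \eqref{up}, for $C$ large,
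$$q(y_1+r)-q(y_1)=g(r)-d(r),\qquad0\le d\lesssim1+\mu,\qquad|g|\lesssim\mu .$$
Since $\alpha>1$, we have ${\rm p.v.}\int gk=O(m\tau)$. Thus $D^\alpha q(y_1)=\int dk+O(m\tau)$, which gives the first half of \eqref{two}. By \eqref{Eq}, $|D^\alpha q(y_1)|\lesssim m$, so that $\int dk\lesssim m$.

In the integral defining $S[q](y_1)$, the term quadratic in $d$ is nonpositive. Moreover $\mu(s)\le\mu(r)(r+s)/r$ for $r,s>0$, so $\int_0^\infty\mu(s)|k'(r+s)|ds\lesssim\mu(r)k(r)$. Hence
$$S[q](y_1)\le C\int\mu^2k+C\int d\mu k .$$
Here $\int\mu^2k\lesssim m^2\tau^\alpha+h^\alpha=o(m^2)$, since $h^\alpha=\eta^3$. Splitting the other integral at $|r|=m^{-1/\alpha}$,
$$\int d\mu k\lesssim m\tau m^{-1/\alpha}\int dk+\int_{|r|>m^{-1/\alpha}}\mu k+\int\mu^2k\lesssim m^2\tau m^{-1/\alpha}+o(m^2).$$
As $\tau m^{-1/\alpha}\le h^{t-1/3}\to0$, \eqref{two} is proved.

By \eqref{Eq} and \eqref{two}, we have $\frac14q^4+(1+o(1))q\le o(1)$ at $y_1$. So $-q(y_1)^3\le4+o(1)$, and
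$$\tilde H(y_1)\le o(m^2)+\bigl(\tfrac15-\tfrac12+o(1)\bigr)q(y_1)^2+C\eta|q(y_1)|\lesssim\eta^2,$$
because $m\le|q(y_1)|+C\eta$. This proves \eqref{mod}.

\emph{Step 4. Conclusion.} If $\gamma=1/2$, then \eqref{Hpos} and \eqref{mod} give $|\omega_-|\lesssim1$. If $\gamma>1/2$, they give
$$N:=\int_{-\infty}^{-2R}v^2\lesssim R^{1-2\gamma}\le1 .$$
Fix a nonzero $\varphi\ge0$ in $C_c^\infty(]-2,-1[)$, and let $I(\rho)=\int\rho^\gamma v(\rho x)\varphi(x)dx$. By the Cauchy-Schwarz inequality, $|I(2R)|\lesssim R^{\gamma-1/2}N^{1/2}\lesssim1$. By \eqref{E},
$$I'(\rho)=-\rho^{\gamma-2}\int\bigl[\rho^{-\alpha}v(\rho x)D^\alpha\varphi'(x)+\tfrac14v(\rho x)^4\varphi'(x)\bigr]dx .$$
For $\rho\ge2R$, \eqref{univ} gives $|I'(\rho)|\lesssim\rho^{\gamma-2}(\rho^{1/3-\alpha}+\rho^{-1/3}N)\lesssim\rho^{\gamma-2}$. So $I(\infty)=\omega_-\int|x|^{-\gamma}\varphi$ is $O(1)$, and again $|\omega_-|\lesssim1$. \qed

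\section{Proof of Theorem \ref{T3}}
Part (i) is Lemma \ref{Lend}(i).

For (iii), suppose that $x^\gamma v\to\omega_+$, so that Lemma \ref{Lend}(ii) applies at both ends. If $\gamma=1/2$, then $H$ is constant and $\omega_-^2=-\omega_+^2$. If $\gamma>1/2$, then \eqref{H'} gives $\int v^2=0$. In both cases $\Phi=0$.

For (ii), note first that $v-V\in L^2$. In cases (a) and (b) this is part of the construction. In case (c), integrating \eqref{K'} gives $|w_\eps|_2^2\lesssim|\omega|(|w_\eps|_2+|w_\eps|_2^2)$, which is a uniform bound when $|\omega|$ is small. Hence, by \eqref{H'} and \eqref{trace}, as $x\to+\infty$,
$$H=\bigl(-\tfrac12\omega_+^2+o(1)\bigr)x^{1-2\gamma},\qquad W=(\omega_++o(1))x^{1-\gamma}.$$
Let $x_n\to+\infty$ and $q_n(y)=x_n^\gamma v(x_n+(\nu/x_n)^{1/\alpha}y)$. As in the proof of Lemma \ref{Lblow}, a subsequence converges to a bounded function $q$ such that
$$D^\alpha q-q+\omega_+=0,\qquad S[q]+\tfrac12q^2-\omega_+q=-\tfrac12\omega_+^2 .$$
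Then $z=q-\omega_+$ satisfies $D^\alpha z-z=0$ and $S[z]+z^2/2=0$. By Lemma \ref{Liou}, $z=0$. Therefore $x_n^\gamma v(x_n)\to\omega_+$. \qed

\end{document}
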